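\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\GG}{\mathbf G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\n}{\widetilde\nabla}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Short proofs of Fefferman--Stein type inequalities]{Short proofs of the Fefferman--Stein type inequalities for Schr\"odinger operators on stratified Lie groups and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Li, W.~Li, Song and Yan proved Fefferman--Stein inequalities between the area function and the non-tangential maximal function of a Schr\"odinger operator $-\Delta+V$, $0\le V\in L^1_{\rm loc}$, on a stratified Lie group and on a product of two such groups. We derive both from one elementary energy inequality. On a single group, the proof needs no kernel estimate, maximal theorem or Littlewood--Paley theory. For products, we show that Merryfield's identity for compactly supported bump functions holds on every stratified group. This gives a one-parameter estimate which can be applied to one variable after another. The result holds for any number of factors, any aperture and all $L^2$ data.
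\end{abstract}

\maketitle

\section{Introduction and main results}

Let $u$ be the Poisson integral of a function on $\mathbb R^n$, with area integral $S(u)$ and non-tangential maximal function $u^*$. C.~Fefferman and Stein \cite{FS} obtained the bound $\|S(u)\|_p\lesssim\|u^*\|_p$, $0<p<2$, from the distributional inequality
\begin{equation}\label{classical}
|\{S(u)>\lambda\}|\lesssim|\{u^*>\lambda\}|+\frac1{\lambda^2}\int_{\{u^*\le\lambda\}}(u^*)^2\ud x .
\end{equation}
They applied Green's theorem on the sawtooth region above $E=\{u^*\le\lambda\}$. To treat several parameters, Merryfield \cite{M} replaced this region by the weight $|\varphi_t*\chi_E|^2$, where $\varphi$ is a bump function. Song, Tan and Yan \cite{STY} adapted his method to Schr\"odinger operators on Euclidean spaces and their products.

Recently J.~Li, W.~Li, Song and Yan \cite[Theorems 1.1 and 1.2]{LLSY} proved \eqref{classical} for Schr\"odinger operators on a stratified Lie group and on a product of two such groups. Our purpose is to give simpler proofs of these two theorems. The applications to $L\log^+L$ which they deduce from the product inequality are not revisited here.

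Let $\G$ be a stratified Lie group with homogeneous dimension $Q$, homogeneous norm $\rho$, horizontal gradient $\nabla$ and sub-Laplacian $\Delta$. Let $\cL=-\Delta+V$, where $0\le V\in L^1_{\rm loc}(\G)$. Write
\[
P_t=e^{-t\sqrt{\cL}},\qquad \n=(\partial_t,\nabla),\qquad D_tf=t\n P_tf,
\]
and let $\Gamma^\beta(g)=\{(h,t)\in\G\times(0,\infty):\rho(g,h)<\beta t\}$. For $f\in L^2(\G)$, set
\[
\cS f(g)=\bigg(\iint_{\Gamma^1(g)}|D_tf(h)|^2\,\frac{\ud h\ud t}{t^{Q+1}}\bigg)^{1/2},
\qquad
N^\beta f(g)=\sup_{(h,t)\in\Gamma^\beta(g)}|P_tf(h)|.
\]

\begin{theorem}\label{thm:one}
Let $\beta>1$. There is a constant $C$, independent of $V$, such that for every $f\in L^2(\G)$ and every $\lambda>0$,
\begin{equation}\label{main}
|\{\cS f>\lambda\}|\le C\,|\{N^\beta f>\lambda\}|+\frac C{\lambda^2}\int_{\{N^\beta f\le\lambda\}}(N^\beta f)^2 .
\end{equation}
\end{theorem}

The first component of $D_tf$ is $-t\sqrt{\cL}e^{-t\sqrt{\cL}}f$. Hence Theorem \ref{thm:one} contains \cite[Theorem 1.1]{LLSY}, which is stated for that component, for $f\in C_0^\infty(\G)$ and for some $\beta>1$.

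The cutoff in \cite{LLSY} is a nonlinear function of $e^{-t\sqrt{-\Delta}}\chi_E$, as in \cite{CCLLO,CFLY,Li}. That proof uses Poisson kernel bounds, the maximal theorem, a Littlewood--Paley estimate, a distributional formula for the Laplacian of $u^2$, and a truncation in space. We need none of these. We test the equation for $u=P_tf$ once against $uv^2$, which gives an energy inequality with only first derivatives of the cutoff $v$. Then we take for $v$ a function of the distance to $E$. This is a smoothed form of the original argument in \cite{FS}. Smooth sawtooth cutoffs are a familiar device; see, for example, \cite{HM,HLMMY}.

Now let $\GG=\G_1\times\dots\times\G_k$, where each stratified group $\G_i$ carries an operator $\cL_i=-\Delta_i+V_i$ with $0\le V_i\in L^1_{\rm loc}(\G_i)$. A superscript $(i)$ indicates that an operator acts in the $i$th variable. For $\bt=(t_1,\dots,t_k)$ and $\g=(g_1,\dots,g_k)$, put
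\[
P_\bt=P^{(1)}_{t_1}\cdots P^{(k)}_{t_k},\qquad
D_\bt=D^{(1)}_{t_1}\cdots D^{(k)}_{t_k},\qquad
\Gamma^\beta(\g)=\prod_{i=1}^k\Gamma^\beta(g_i),
\]
and define
\[
\cS f(\g)=\bigg(\iint_{\Gamma^1(\g)}|D_\bt f(\h)|^2\,\frac{\ud\h\ud\bt}{\prod_it_i^{Q_i+1}}\bigg)^{1/2},
\qquad
N^\beta f(\g)=\sup_{(\h,\bt)\in\Gamma^\beta(\g)}|P_\bt f(\h)|.
\]

\begin{theorem}\label{thm:prod}
Let $k\ge1$ and $\beta>0$. There is a constant $C$, independent of $V_1,\dots,V_k$, such that \eqref{main} holds on $\GG$ for every $f\in L^2(\GG)$ and every $\lambda>0$.
\end{theorem}

The case $k=2$ contains \cite[Theorem 1.2]{LLSY}. In that paper the product case is a separate and much longer calculation. Mixed derivatives of the nonlinear cutoff are expanded up to third order and estimated term by term, in part through vector-valued inequalities in $L^4$. We use Merryfield's linear cutoff instead, so the product estimate follows from a one-parameter estimate by Tonelli's theorem. His method depends on the identity
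\[
\partial_t\varphi_t=-\dv(\sigma_t),\qquad \sigma\ \text{compactly supported},\qquad \int\sigma=0,
\]
which is regarded in \cite[Sections 1 and 7]{LLSY} as unavailable on general stratified groups. Our main observation, Lemma \ref{lem:div}, is that it holds on all of them, for a short algebraic reason.

The form of the resulting estimate (Lemma \ref{lem:M}) and the idea of iterating it come from \cite{M,STY}. A discrete version of this scheme, built on martingale inequalities of Rey and going back to Brossard, is used by Li, Liang, Wick and Wu \cite[Section 1.4]{LLWW} in any number of parameters. Their theorems concern spline and dyadic averages rather than Schr\"odinger semigroups. Writing functions of mean zero as sums of derivatives is also a known technique; see \cite[Chapter 1]{FoSt}, and \cite{BFP} for compactly supported horizontal primitives. Here the primitive must itself have mean zero, and we construct it directly.

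Section \ref{sec:pre} fixes the notation and lists the standard facts that we use. Theorems \ref{thm:one} and \ref{thm:prod} are proved in Sections \ref{sec:one} and \ref{sec:prod}. Section \ref{sec:rem} contains examples of Merryfield's identity. Constants, including those implicit in $\lesssim$, depend only on $\beta$ and on the groups with their norms and vector fields.

\section{Preliminaries}\label{sec:pre}

\subsection{Stratified Lie groups}
Our reference is \cite{FoSt}. We identify $\G$ with its Lie algebra by the exponential map. Then $g^{-1}=-g$, and Lebesgue measure is bi-invariant. The left-invariant vector fields $X_1,\dots,X_n$ form a basis of the first layer and generate the Lie algebra. We write
\[
\nabla=(X_1,\dots,X_n),\qquad \dv b=\sum_{j=1}^nX_jb_j,\qquad \Delta=\sum_{j=1}^nX_j^2 .
\]
The dilations are denoted by $\delta_r$ and the identity element by $o$. The norm $\rho$ is continuous, is smooth and positive away from $o$, and satisfies $\rho(g^{-1})=\rho(g)$ and $\rho(\delta_rg)=r\rho(g)$. We put $\rho(g,h)=\rho(g^{-1}h)$ and normalize the measure so that the open balls satisfy $|B(g,r)|=r^Q$.

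Let $\psi_t=t^{-Q}\psi\circ\delta_{1/t}$ and $F*\psi(h)=\int_\G F(g)\psi(g^{-1}h)\ud g$. For $\psi\in C_0^\infty(\G)$,
\begin{equation}\label{scale}
X_j(F*\psi)=F*X_j\psi,\qquad tX_j(\psi_t)=(X_j\psi)_t,\qquad \int_\G X_j\psi=0 .
\end{equation}
In Section \ref{sec:prod} we use the basic $L^2$ Littlewood--Paley estimate \cite[Chapter 7]{FoSt}: if $\psi\in C_0^\infty(\G)$ and $\int\psi=0$, then
\begin{equation}\label{LP}
\int_0^\infty\|F*\psi_t\|_2^2\,\frac{\ud t}t\le C_\psi\|F\|_2^2,\qquad F\in L^2(\G).
\end{equation}

\subsection{Schr\"odinger operators}
Let $W^{1,2}$ be the space of $w\in L^2(\G)$ whose weak gradient $\nabla w$ is in $L^2$. The operator $\cL$ is the nonnegative self-adjoint operator of the closed form
\[
\mathscr B(w_1,w_2)=\int_\G\big(\nabla w_1\cdot\nabla\overline{w_2}+Vw_1\overline{w_2}\big),
\qquad \mathcal D(\mathscr B)=\{w\in W^{1,2}:V^{1/2}w\in L^2\}.
\]
Since $C_0^\infty$ is dense in $W^{1,2}$, multiplication by a bounded function with bounded weak gradient preserves $W^{1,2}$ and $\mathcal D(\mathscr B)$, and Leibniz's rule holds. For the same reason,
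\begin{equation}\label{parts}
\int_\G|w|^2\dv b=-2\re\int_\G\bar w\,\nabla w\cdot b
\end{equation}
whenever $w\in W^{1,2}$ and $b:\G\to\mathbb R^n$ is smooth, with $b$ and $\dv b$ bounded.

Let $f\in L^2(\G)$ and $u(\cdot,t)=P_tf$. By the spectral theorem, $u$ is a smooth $L^2$-valued function of $t>0$ with values in the domain of $\cL$. Moreover $\partial_t^2u=\cL u$, $\|u(\cdot,t)\|_2\le\|f\|_2$, and
\begin{equation}\label{limits}
\lim_{t\to0}\|u(\cdot,t)-f\|_2=\lim_{t\to0}\|t\partial_tu(\cdot,t)\|_2=\lim_{t\to\infty}\|t\partial_tu(\cdot,t)\|_2=0 .
\end{equation}
As $\|\nabla w\|_2\le\|\sqrt{\cL}w\|_2$, the operators $D_t$ are bounded on $L^2$ and strongly continuous in $t>0$. We put $P_0=I$.

\subsection{Products of stratified groups}
A bounded operator on $L^2(\G_i)$ acts on $L^2(\GG)$ slice by slice, and operators acting in different variables commute. A product of vector-valued operators, such as $D_\bt$, is the array of all products of their components, and $|\cdot|$ is the Euclidean norm. The uncentred maximal operator $\mathcal M_s$ over products of balls is bounded on $L^2(\GG)$, by the Hardy--Littlewood theorem in each variable.

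In the definition of $N^\beta f$ we fix a representative of each $P_\bt f$. The proofs work for every choice, in particular for the one given by the Poisson kernels. For all $k\ge1$ we write
\[
E=\{N^\beta f\le\lambda\}.
\]
This set is closed, because its complement is a union of products of open balls. In proving \eqref{main} we may assume that $|E^c|<\infty$, so $E\neq\emptyset$. Finally,
\begin{equation}\label{trace}
|f|\le N^\beta f\quad\text{a.e.},
\end{equation}
since $P_{(\eps,\dots,\eps)}f\to f$ in $L^2$ as $\eps\to0$, and hence almost everywhere along a sequence.

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

\subsection{An energy inequality}
A measurable function $v:\G\times(0,\infty)\to\mathbb R$ will be called a \emph{cutoff} if it is $C^1$ in $t$ and weakly differentiable along $X_1,\dots,X_n$, if $|v|+|t\n v|$ is bounded, and if $v_0=\lim_{t\to0}v(\cdot,t)$ exists almost everywhere. For $0<\eps<1$, we abbreviate
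\[
\iint_\eps F=\int_\eps^{1/\eps}\!\!\int_\G F(h,t)\,\frac{\ud h\ud t}t .
\]

\begin{lemma}\label{lem:energy}
Let $f\in L^2(\G)$, let $u(\cdot,t)=P_tf$, and let $v$ be a cutoff. Then, as $\eps\to0$,
\begin{equation}\label{energy}
\iint_\eps|t\n u|^2v^2\le\int_\G|f|^2v_0^2+\iint_\eps|u|^2\big(4|t\n v|^2+2tv\,\partial_tv\big)+o(1),
\end{equation}
and all the integrals converge absolutely.
\end{lemma}

\begin{proof}
Absolute convergence holds because $u$ and $t\n u$ are bounded in $L^2(\G)$ uniformly in $t$. Consider
\[
H(t)=\int_\G\big(|u|^2-2t\re(\bar u\,\partial_tu)\big)\,v^2\ud h .
\]
The expression in parentheses is a smooth $L^1$-valued function of $t$, with derivative $-2t\big(|\partial_tu|^2+\re(\bar u\,\cL u)\big)$. By dominated convergence, $H$ is $C^1$ and may be differentiated under the integral sign. Since $uv^2\in\mathcal D(\mathscr B)$ and $V\ge0$,
\[
\re\int_\G(\cL u)\,\bar uv^2=\re\mathscr B(u,uv^2)\ge\int_\G\big(|\nabla u|^2v^2+2\re(\bar uv\,\nabla u\cdot\nabla v)\big).
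\]
Therefore
\begin{align*}
-tH'(t)&\ge\int_\G\Big(2|t\n u|^2v^2+4\re\big(\bar uv\;t\n u\cdot t\n v\big)-2t|u|^2v\,\partial_tv\Big)\\
&\ge\int_\G\Big(|t\n u|^2v^2-|u|^2\big(4|t\n v|^2+2tv\,\partial_tv\big)\Big),
\end{align*}
where we used $4xy\le x^2+4y^2$. Integrate against $\mathrm dt/t$ over $[\eps,1/\eps]$. The left side gives $H(\eps)-H(1/\eps)$. By \eqref{limits}, $H(t)=\int|u|^2v^2+o(1)$ both as $t\to0$ and as $t\to\infty$. Hence $H(\eps)\to\int|f|^2v_0^2$ and $-H(1/\eps)\le o(1)$, which proves \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
Let $d_E(h)=\inf_{g\in E}\rho(g,h)$. This function vanishes exactly on $E$, and it has a bounded weak gradient. Indeed, each $X_j\rho$ is homogeneous of degree zero, so it is bounded on $\G\setminus\{o\}$ by a constant $K$. The curve $s\mapsto g^{-1}h\exp(sX_j)$ meets $o$ at most once, so $\rho$ is $K$-Lipschitz along it. Taking the infimum over $g\in E$ gives
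\[
|d_E(h\exp(sX_j))-d_E(h)|\le K|s| .
\]
The difference quotients converge to $X_jd_E$ as distributions, and so $|X_jd_E|\le K$.

Fix a smooth $\eta:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[\beta,\infty)$, and set
\[
v(h,t)=\eta\big(d_E(h)/t\big),\qquad \Sigma=\{(h,t):t<d_E(h)<\beta t\}.
\]
By the chain rule, $|t\n v|\lesssim\chi_\Sigma$. Thus $v$ is a cutoff, and $v_0=\chi_E$. Every point of $\Sigma$ lies in $\Gamma^\beta(g)$ for some $g\in E$, so $u=P_tf$ satisfies $|u|\le\lambda$ on $\Sigma$. Also,
\[
\iint_\Sigma\frac{\ud h\ud t}t=\int_{E^c}\int_{d_E(h)/\beta}^{d_E(h)}\frac{\ud t}t\ud h=|E^c|\log\beta .
\]
If $B(h,t)$ meets $E$, then $v(h,t)=1$. Hence $t^{-Q}|E\cap B(h,t)|\le v(h,t)^2$. Tonelli's theorem and Lemma \ref{lem:energy} now give
\[
\int_E(\cS f)^2\le\int_0^\infty\!\!\int_\G|t\n u|^2v^2\,\frac{\ud h\ud t}t\le\int_E|f|^2+C\lambda^2|E^c| .
\]
Since $|\{\cS f>\lambda\}|\le|E^c|+\lambda^{-2}\int_E(\cS f)^2$, the theorem follows from \eqref{trace}. \qed

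\section{Proof of Theorem \ref{thm:prod}}\label{sec:prod}

\subsection{Merryfield's lemma on a stratified group}
We first work on a single group $\G$. Given $\beta>0$, fix a real, even function $\varphi\in C_0^\infty(B(o,\beta))$ with $\int\varphi=1$.

\begin{lemma}\label{lem:div}
There is $\sigma\in C_0^\infty(B(o,\beta);\mathbb R^n)$ such that $\int\sigma=0$ and $\partial_t\varphi_t=-\dv(\sigma_t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $Z$ be the vector field generating the dilations, so that $ZF(g)=\frac{\mathrm d}{\mathrm dr}F(\delta_rg)|_{r=1}$. Then $t\partial_t\varphi_t=-(Q\varphi+Z\varphi)_t$. By \eqref{scale}, the required identity is equivalent to $Q\varphi+Z\varphi=\dv\sigma$.

Complete $X_1,\dots,X_n$ to a basis $X_1,\dots,X_d$ of the Lie algebra by adding bases of the higher layers. Let $x_1,\dots,x_d$ be the corresponding coordinates, and write $Z=\sum_la_lX_l$ with smooth coefficients $a_l$. For $j\le n$ we have $x_j(gh)=x_j(g)+x_j(h)$, so $X_lx_j$ equals $1$ if $l=j$ and $0$ otherwise. Hence $a_j=Zx_j=x_j$ for $j\le n$.

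The Euclidean divergence of $Z$ is $Q$. That of $X_l$ is zero, because its flow consists of right translations, which preserve the measure. Computing the Euclidean divergence of $\varphi Z=\sum_la_l\varphi X_l$ in two ways, we find
\begin{equation}\label{euler}
Q\varphi+Z\varphi=\sum_{j\le n}X_j(x_j\varphi)+\sum_{l>n}X_l(a_l\varphi).
\end{equation}
In the first sum, each $x_j\varphi$ is odd and so has integral zero. For $l>n$, the field $X_l$ is a linear combination of iterated commutators of $X_1,\dots,X_n$. It is therefore a linear combination of products $X_{j_1}\cdots X_{j_r}$ with $r\ge2$ and $j_1,\dots,j_r\le n$. So the second sum is a linear combination of terms $X_{j_1}\tau$, where $\tau=X_{j_2}\cdots X_{j_r}(a_l\varphi)$. Each $\tau$ is supported in $\operatorname{supp}\varphi$ and has integral zero by \eqref{scale}. Collecting the terms of \eqref{euler} according to their leftmost vector field gives $\sigma$.
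\end{proof}

Let $\psi=(\dv\sigma,\nabla\varphi,\sigma)$. All its components lie in $C_0^\infty(B(o,\beta))$ and have integral zero. For a bounded Borel function $m$, put
\[
\Phi_tm=m*\varphi_t,\qquad \Psi_tm=m*\psi_t\quad(t>0),\qquad \Psi_0m=(m,0,\dots,0).
\]
Let $\nu$ be the measure on $[0,\infty)$ which equals $\mathrm dt/t$ on $(0,\infty)$ and has a unit mass at $0$. This mass will account for all the boundary terms.

\begin{lemma}\label{lem:M}
For every $f\in L^2(\G)$ and every bounded real Borel function $m$ on $\G$,
\[
\int_0^\infty\!\!\int_\G|D_tf|^2|\Phi_tm|^2\,\frac{\ud h\ud t}t
\le18\int_{[0,\infty)}\int_\G|P_tf|^2|\Psi_tm|^2\ud h\ud\nu(t).
\]
\end{lemma}

\begin{proof}
Put $u=P_tf$, $v=\Phi_tm$ and $b=m*\sigma_t$. By Lemma \ref{lem:div} and \eqref{scale},
\[
\partial_tv=-\dv b,\qquad |t\n v|^2+|b|^2=|\Psi_tm|^2\lesssim\|m\|_\infty^2 .
\]
Thus $v$ is a cutoff, with $v_0=m$ by Lebesgue's differentiation theorem. For fixed $t$, we write $v\,\partial_tv=-\dv(vb)+\nabla v\cdot b$ and apply \eqref{parts}:
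\begin{align*}
\int_\G2t|u|^2v\,\partial_tv
&=\int_\G\Big(4\re(\bar uv\;t\nabla u\cdot b)+2|u|^2\,t\nabla v\cdot b\Big)\\
&\le\frac12\int_\G|t\nabla u|^2v^2+\int_\G|u|^2\big(|t\nabla v|^2+9|b|^2\big).
\end{align*}
Here we used $4xy\le\frac12x^2+8y^2$ and $2xy\le x^2+y^2$. Insert this in \eqref{energy}. The first term has a finite integral over $[\eps,1/\eps]$ and can be absorbed, which leaves
\[
\frac12\iint_\eps|t\n u|^2v^2\le\int_\G|f|^2m^2+9\iint_\eps|u|^2|\Psi_tm|^2+o(1).
\]
Let $\eps\to0$.
\end{proof}

\subsection{Iteration}
Make the same construction on each factor of $\GG$, and set
\[
\Phi_\bt=\Phi^{(1)}_{t_1}\cdots\Phi^{(k)}_{t_k},\qquad
\Psi_\bt=\Psi^{(1)}_{t_1}\cdots\Psi^{(k)}_{t_k},\qquad
\nu^k=\nu\times\dots\times\nu .
\]
Applied to a bounded Borel function, these operators give bounded Borel functions defined at every point. Their factors commute by Fubini's theorem.

\begin{lemma}\label{lem:iterate}
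For every $f\in L^2(\GG)$ and every bounded real Borel function $m$ on $\GG$,
\begin{equation}\label{iterate}
\int_{(0,\infty)^k}\int_\GG|D_\bt f|^2|\Phi_\bt m|^2\,\frac{\ud\h\ud\bt}{t_1\cdots t_k}
\le18^k\int_{[0,\infty)^k}\int_\GG|P_\bt f|^2|\Psi_\bt m|^2\ud\h\ud\nu^k(\bt).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i\le k$, let $I_i$ be the integral obtained from the left side by replacing $(D,\Phi,\mathrm dt/t)$ with $(P,\Psi,\mathrm d\nu)$ in the first $i$ variables. It suffices to show that $I_{i-1}\le18I_i$.

Fix the parameters $t_l$ with $l\ne i$. Apply to $f$ and to $m$ the operators in $I_i$ which act in the variables $l\neq i$. This produces finite arrays of functions $F_p\in L^2(\GG)$ and of bounded real Borel functions $m_q$. The integrands of $I_{i-1}$ and $I_i$ are, respectively,
\[
\sum_{p,q}|D^{(i)}_{t_i}F_p|^2\,|\Phi^{(i)}_{t_i}m_q|^2
\qquad\text{and}\qquad
\sum_{p,q}|P^{(i)}_{t_i}F_p|^2\,|\Psi^{(i)}_{t_i}m_q|^2 .
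\]
For almost every $(h_l)_{l\ne i}$, Lemma \ref{lem:M} applies on $\G_i$ to the slices of each pair $F_p,m_q$. Sum over $p,q$ and integrate in the remaining variables by Tonelli's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prod}}
We take $m=\chi_E$ in \eqref{iterate} and estimate its two sides.

\smallskip
\emph{The left side.} If $(\h,\bt)\in\Gamma^1(\g)$, then $\prod_iB(h_i,(1+\beta)t_i)$ contains $\g$ and the set over which $\Phi_\bt$ averages at $\h$. Hence $|\Phi_\bt\chi_{E^c}(\h)|\le C_0\,\mathcal M_s\chi_{E^c}(\g)$ for a constant $C_0$. Let
\[
A=\{\g\in\GG:\ C_0\,\mathcal M_s\chi_{E^c}(\g)\le1/2\}.
\]
Then $|A^c|\lesssim|E^c|$, since $\mathcal M_s$ is bounded on $L^2$. On every cone $\Gamma^1(\g)$ with $\g\in A$, we have $\Phi_\bt\chi_E=1-\Phi_\bt\chi_{E^c}\ge1/2$. By Tonelli's theorem, the left side of \eqref{iterate} is therefore at least $\frac14\int_A(\cS f)^2$.

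\smallskip
\emph{The right side.} The point $\bt=0$ contributes $\int_E|f|^2$. We claim that for every other $\bt\in[0,\infty)^k$,
\begin{equation}\label{local}
|P_\bt f|\,|\Psi_\bt\chi_E|\le\lambda\,|\Psi_\bt\chi_{E^c}|\quad\text{a.e. on }\GG .
\end{equation}
Some $t_i$ is positive, so $\Psi_\bt1=0$ and $\Psi_\bt\chi_E=-\Psi_\bt\chi_{E^c}$. Suppose that $\Psi_\bt\chi_E(\h)\ne0$. Then there is $\g\in E$ with $\rho_i(g_i,h_i)\le\beta t_i$ for all $i$; when $t_i=0$ this means $g_i=h_i$. For $\eps>0$, put $\bt_\eps=\bt+(\eps,\dots,\eps)$. We have $(\h,\bt_\eps)\in\Gamma^\beta(\g)$, and so $|P_{\bt_\eps}f(\h)|\le\lambda$. As $\eps\to0$, $P_{\bt_\eps}f\to P_\bt f$ in $L^2$, and hence almost everywhere along a sequence. This proves \eqref{local}.

By \eqref{LP}, on each factor we have $\int_{[0,\infty)}\|\Psi_tF\|_2^2\ud\nu(t)\lesssim\|F\|_2^2$. Applying this in each variable in turn gives
\[
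\int_{[0,\infty)^k}\|\Psi_\bt\chi_{E^c}\|_2^2\ud\nu^k(\bt)\lesssim|E^c| .
\]

Altogether, \eqref{iterate} yields
\[
\int_A(\cS f)^2\lesssim\int_E|f|^2+\lambda^2|E^c| .
\]
Since $|\{\cS f>\lambda\}|\le|A^c|+\lambda^{-2}\int_A(\cS f)^2$, the theorem follows from \eqref{trace}. \qed

\section{Remarks on Merryfield's identity}\label{sec:rem}

On $\mathbb R^n$ the second sum in \eqref{euler} is empty, and Lemma \ref{lem:div} gives Merryfield's choice $\sigma_j=x_j\varphi$.

On the Heisenberg group, take $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$. Then $[X,Y]=\partial_z$ and $Z=xX+yY+2z\partial_z$, and the construction gives
\[
\sigma_1=x\varphi+2Y(z\varphi),\qquad \sigma_2=y\varphi-2X(z\varphi).
\]
One checks directly that $X\sigma_1+Y\sigma_2=4\varphi+Z\varphi$. Thus noncommutativity only adds derivatives of bump functions to the Euclidean formula, and these have the required support and cancellation.

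A second obstacle to Merryfield's method mentioned in \cite[Section 7]{LLSY} is that $e^{-t\sqrt{\cL}}$ need not be a convolution operator. This does not affect the argument above, where convolution is used only to build the cutoff. The semigroup enters only through the spectral theorem and the form $\mathscr B$.

\end{document}
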